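# Tangential returns and the classical magnetoresistance of a 2D electron gas with smooth disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical magnetoresistance of 2D electrons in a weak, smooth Gaussian random potential is calculated for classically strong fields below the onset of adiabatic drift. The accepted positive $B^{9/2}$ law is shown not to be the leading term. It is preceded by a negative $B^3$ term, caused by nearly tangential returns of the cyclotron orbit. Diagrams of all orders contribute to this term, and they are summed in closed form for an arbitrary smooth correlator. The same solution corrects the coefficient of $B^{9/2}$ and gives cusp-shaped dips in the *ac* conductivity at the harmonics of the cyclotron resonance.

## 1 Introduction

Classical memory effects are an important source of magnetoresistance (MR) in a high-mobility two-dimensional electron gas (2DEG); see [1, 2] for reviews. This article deals with the basic case of a weak Gaussian random potential with correlation length $d\gg k_F^{-1}$. The field is classically strong, $\omega_c\tau\gg1$, where $\omega_c$ is the cyclotron frequency and $\tau=l/v_F$ the transport time. The MR is controlled by the ratio of $d$ to the rms shift $\delta$ of the guiding center in one revolution:

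$$
\delta=\frac{2\pi^{1/2}\,l}{(\omega_c\tau)^{3/2}},\qquad \epsilon=\frac d\delta\propto B^{3/2}. \tag{1}
$$

For $\epsilon\gg1$ the electrons are adiabatically localized [3]. For $\epsilon\ll1$ and donors behind a spacer of width $d$, Mirlin, Wilke, Evers, Polyakov and Wölfle [4] obtained

$$
\frac{\Delta\rho_{xx}}{\rho_0}=\frac{2\zeta(3/2)}{\pi}\Big(\frac dl\Big)^3(\omega_c\tau)^{9/2}, \tag{2}
$$

where $\rho_0$ is the Drude resistivity. This is the central result on smooth disorder in the review of Dmitriev *et al.* [1] (Eq. (5) there). It is restated in [2], and we know of no later improvement. The simulations of [4] agreed with Eq. (2), whereas later simulations quoted in [1] gave a coefficient about half as large.

We show that Eq. (2) misses the leading term of the expansion in $\epsilon$. For the same model,

$$
\frac{\Delta\rho_{xx}}{\rho_0}=-0.182\Big(\frac dl\Big)^2(\omega_c\tau)^3+\left[\frac{2\zeta(3/2)}{\pi}-\frac{\zeta(7/2)}{3\pi^3}\right]\Big(\frac dl\Big)^3(\omega_c\tau)^{9/2}+O(\epsilon^{10/3}). \tag{3}
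$$

Both the exponent and the sign of the leading MR thus change. The result for an arbitrary correlator is Eq. (25). The derivation is diagrammatic: the relevant diagrams are summed analytically and the remaining ones are estimated by power counting. We do not claim a mathematically rigorous bound on the remainder.

## 2 Memory effects beyond the lowest order

Equation (2) comes from the diagram in which one impurity line connects two passages of the electron through the same region. This diagram is small because the line carries a small momentum, at which the spectrum of the random force vanishes.

Wilke *et al.* [5] noticed, in their theory of the $|\omega|$ anomaly at $B=0$, that two lines can give more than one, since their large momenta can cancel. We use this idea. In [5] the expansion was stopped at two lines, but in the present problem all higher orders turn out to be equally important. They describe the correlated motion of two close trajectories, whose role in weak localization was analyzed by Aleiner and Larkin [6]. Our expansion in Fourier space is a continuous-time analog of the one used for the standard map [7].

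### 2.1 Guiding-center dynamics in smooth disorder

We consider classical noninteracting electrons in an isotropic Gaussian potential $V$. Its spectrum $W(q)$ is smooth for $q\ge0$ and decays rapidly at $qd\gg1$. The transport rate is

$$
\tau^{-1}=(2\pi m^2v_F^3)^{-1}\int_0^\infty dq\,q^2W(q).
$$

We first take the weak-disorder limit $l/d\to\infty$ at fixed $\epsilon$, and then expand in $\epsilon$. In this limit $d/R_c$, $\delta/R_c$ and $V/E_F$ all tend to zero, where $R_c=v_F/\omega_c$.

Write the trajectory in polar coordinates as $r=R_c+x(\theta)$, and let a dot denote $d/d\theta$. The curvature of the trajectory is $1/R_c-(\ddot x+x)/R_c^2$. By the equation of motion it equals $1/R_c+\partial_rV/mv_F^2$. Up to terms that vanish in the above limit,

$$
\ddot x+x=f(x,\theta),\qquad f=-\partial_rV/m\omega_c^2,\qquad \theta=\omega_ct. \tag{4}
$$

The force is $2\pi$-periodic in $\theta$, and its correlation angle $d/R_c$ tends to zero. Integrating its correlator along the orbit gives

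$$
\langle f(x,\theta)f(x',\theta')\rangle=2D\,\kappa(x-x')\sum_n\delta_{\rm D}(\theta-\theta'-2\pi n),\qquad D=\frac{R_c^2}{\omega_c\tau}=\frac{\delta^2}{4\pi}. \tag{5}
$$

Here $\delta_{\rm D}$ is the Dirac function, and $\kappa(x)$ has the Fourier transform

$$
\kappa_q=\frac{\pi q^2W(|q|)}{\int_0^\infty dk\,k^2W(k)}\ge0 .
$$

Thus $\kappa(0)=1$ and $\kappa(x)<1$ for $x\ne0$. At small $q$ one has $\kappa_q\simeq\beta q^2$ with $\beta\sim d^3$; in particular, $\int\kappa\,dx=0$. The terms with $n\neq0$ in Eq. (5) contain all the memory effects.

Let $\mathbf n=(\cos\theta,\sin\theta)$ and $\mathbf t=\dot{\mathbf n}$. The guiding center $\mathbf R=x\mathbf n+\dot x\,\mathbf t$ moves in the incompressible flow

$$
\dot{\mathbf R}=\mathbf t\,f(\mathbf n\cdot\mathbf R,\theta). \tag{6}
$$

Denote the autocorrelation function of $f$ along the trajectory by $2D\delta_{\rm D}(\theta)+C(\theta)$. Away from the cyclotron resonance, the spectral density of each circular component of the velocity is that of the random force divided by $m^2(\omega\pm\omega_c)^2$. Only the normal force $m\omega_c^2f\mathbf n$ matters, because the tangential force is a total derivative along the path. The Kubo formula for the dissipative conductivity $\sigma_++\sigma_-$ therefore becomes

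$$
\frac{\sigma_\pm(\omega)}{\sigma^{\rm D}_\pm(\omega)}=1+\frac1D\int_0^\infty d\theta\,C(\theta)\cos\left[\Big(\frac\omega{\omega_c}\pm1\Big)\theta\right], \tag{7}
$$

where $\sigma_\pm^{\rm D}$ are the Drude values. Since $\rho_{xx}\simeq\rho_{xy}^2\sigma_{xx}$, the last term at $\omega=0$ is $\Delta\rho_{xx}/\rho_0$.

### 2.2 Diagrams with one and two impurity lines

We write the force correlator as $\langle f\,U(\theta,0)f\rangle$, where $U$ is generated by the Liouville operator $-f\,\mathbf t\cdot\nabla_{\mathbf R}$, and expand in $f$. A vertex at time $\theta_j$ acting on $e^{i\mathbf p\cdot\mathbf R}$ gives a factor $iu$, with $u=-\mathbf t\cdot\mathbf p$, and adds $q\,\mathbf n(\theta_j)$ to $\mathbf p$. Hence $u$ is continuous, and it vanishes at both ends of a diagram.

Contractions with $n=0$ exponentiate into a damping rate $Du^2$. Contractions with $n\ne0$ will be called *rungs*. The rules for $C(\theta)$ are:

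- A rung joins two times that differ by $2\pi n$, $n\ge1$, and gives $2D\int(dq/2\pi)\,\kappa_q$.
- Every vertex except the first and the last gives $iu$. The free time arguments are integrated over.
- The whole diagram carries the factor $\exp(-D\int u^2d\theta)$.

In these rules

$$
u(\theta)=\sum_{\theta_j<\theta}\pm\,q_j\sin(\theta-\theta_j), \tag{8}
$$

with the plus sign for the earlier end of a rung and the minus sign for the later end.

A single rung produces delta peaks of $C$ at $\theta=2\pi n$. Their contributions to the MR are

$$
a_n=2\int\frac{dq}{2\pi}\,\kappa_qe^{-\pi nDq^2}=\frac{4\beta}{\pi^{1/2}n^{3/2}\delta^3}+O(\epsilon^4/n^2). \tag{9}
$$

The sum $\sum_na_n=\int(dq/2\pi)\,\kappa_q[\coth(\pi Dq^2/2)-1]$ is exactly the expression found in [4]. For $W\propto e^{-2qd}$ one has $\beta=4\pi d^3$, and Eq. (2) follows.

Now take two rungs, joining $0$ to $2\pi n$ and $\Delta$ to $2\pi n+\Delta$. For $0<\Delta<2\pi n$ the rules give

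$$
\begin{aligned}
C^{(2)}(2\pi n+\Delta)&=4D^2\sin^2\!\Delta\int\frac{dq_1dq_2}{(2\pi)^2}\,q_1q_2\,\kappa_{q_1}\kappa_{q_2}\,e^{-E},\\
E&=\pi nD\,(q_1^2+q_2^2+2q_1q_2\cos\Delta)+Dq_1q_2(\sin\Delta-\Delta\cos\Delta).
\end{aligned}\tag{10}
$$

Put $q_{1,2}=\pm q+P/2$. In the region $q\sim1/d$, $P\sim1/\delta$, $\Delta\sim\epsilon$, the exponent $E\simeq\pi nD(P^2+q^2\Delta^2)$ is of order unity. The Gaussian integrals over $P$ and $\Delta$ yield

$$
\frac1D\int d\Delta\,C^{(2)}\simeq-\frac{2\lambda_2}{\pi^2n^2\delta^2},\qquad \lambda_2=\int_0^\infty\frac{dq}q\,\kappa_q^2\sim d^2. \tag{11}
$$

This contribution is negative and of order $\epsilon^2$, so it exceeds Eq. (9) by a factor $1/\epsilon$.

The sign has a simple interpretation. The kicks received on two passages have covariance $2D\int\kappa\,d\theta$, with $\kappa$ taken at the distance between the passages. For a fast crossing this vanishes, since $\int\kappa\,dx=0$. For nearly tangential passages it fluctuates, so that equal kicks and opposite kicks both become more likely. The probability of closing the loop is largest when the two kicks cancel. Opposite kicks are therefore favored, and the diffusion slows down.

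### 2.3 Classification of higher-order diagrams

Each vertex makes a kink of slope $q$ in $u(\theta)$. The damping factor allows an isolated vertex only for $|q|\lesssim1/\delta$. We call such rungs soft. For them $Du^2\sim1$, so each soft rung costs $\int_{|q|\lesssim1/\delta}\kappa_q\,dq\sim\epsilon^3$.

A kink with $q\gg1/\delta$ must be compensated within an angle $\Delta$ such that $Dq^2\Delta^3\lesssim1$. Such rungs therefore form *clusters*, whose angular size is at most $\Delta_q=(q\delta)^{-2/3}$. Inside a cluster $u\sim u_q=q\Delta_q$, so that $u_q\delta=\Delta_q^{-1/2}$.

Let a cluster have $k$ rungs and connect $s\ge2$ passages through the same angle. Each passage needs at least two vertices, so $k\ge s$. The weight of the cluster is a product of four factors:

1. Each rung gives $Du_q^2\Delta_q\,q\kappa_q\sim(qd)^3$.
2. One angle is the position of the cluster and is not restricted to $\Delta_q$. This gives $\Delta_q^{-1}$.
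3. On $s-1$ passages, both components of the net momentum transfer must be $\lesssim1/\delta$; on the last passage this then holds automatically. This gives $(q\delta\cdot u_q\delta)^{-(s-1)}=\Delta_q^{2(s-1)}$.
4. At the first and last vertices of each passage, $u\sim1/\delta$ by continuity. This gives $(u_q\delta)^{-2s}=\Delta_q^{s}$. For the two external vertices, the prefactor $1/D$ in Eq. (7) plays the same role.

The product is

$$
(qd)^{3k}\,(q\delta)^{-2(s-1)}. \tag{12}
$$

Shorter clusters, with $1/q\delta\lesssim\Delta<\Delta_q$, have the additional factor $(\Delta/\Delta_q)^{3(k-s)}$. For $k=s$ each passage has exactly two vertices and condition 3 fixes $\Delta\sim1/q\delta$, as in Eq. (10). No logarithm of $\Delta$ therefore arises.

The weight (12) is largest at $q\sim1/d$. A cluster of $s$ passages thus costs $\epsilon^{2(s-1)}$, *whatever the number of its rungs*. Its size is at most of order

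$$
\theta_L=\epsilon^{2/3},
$$

which is the angle traversed in one Lyapunov time.

The same counting covers clusters with several momentum scales. A subcluster inside a cluster of scale $q\ll1/d$ acts as a single rung with weight at most $(qd)^2$ in place of $(qd)^3$. Since $k\ge s$, the scale $q\sim1/d$ still dominates. In particular, two-passage clusters of length $\Delta_q\gg\theta_L$ have weight at most

$$
\epsilon^2(qd)^2=\epsilon^2(\theta_L/\Delta_q)^3 .
$$

The second moment of their length is therefore of order $\theta_L^2$.

Long loops give no enhancement either. In a diagram lasting $n\gg1$ revolutions, the soft momenta scale as $n^{-1/2}$. An additional long rung then brings a factor $n^2n^{-3/2}n^{-1}$ from its two times, its momentum integral and its vertices. An additional long two-passage cluster brings $n^2n^{-1}n^{-2}$. Both factors decrease with $n$.

It follows that only two classes of diagrams are larger than $\epsilon^4$: the single rung (9), and a single cluster of two passages with any number of rungs. All rungs of such a cluster have the same $n$, so they appear in the same order on both passages and form a ladder.

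## 3 Magnetoresistance induced by tangential returns

### 3.1 Summation of the ladder

Let the ladder occupy the intervals $[0,\Delta]$ and $[2\pi n,2\pi n+\Delta]$. Let $\mathbf p$ be the momentum on the loop between them, and put $w(\theta)=-\mathbf t\cdot\mathbf p$. If $u(\theta)$ is the value of (8) on the first passage, its value on the second passage is $w-u$. The damping exponent is then

$$
D\int_0^\Delta[u^2+(w-u)^2]\,d\theta+D\int_\Delta^{2\pi n}w^2d\theta=\pi nDp^2-2D\int_0^\Delta u(w-u)\,d\theta .
$$

Each inner rung gives $-2D\,u(w-u)\,\kappa_q$. The damping and the rungs thus contain *the same* factor $u(w-u)$, and this makes the ladder solvable.

Let $\varphi(\theta;P,u)$ be the sum of the ladders built up to the angle $\theta$, where $P=\dot u$. It obeys

$$
(\partial_\theta+P\partial_u-u\partial_P)\varphi=2D\,u(w-u)(1-\hat\kappa)\varphi,\qquad \varphi|_{\theta=0}=\kappa_P\,\delta_{\rm D}(u), \tag{13}
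$$

where $(\hat\kappa\varphi)(P)=\int(dq/2\pi)\,\kappa_q\,\varphi(P-q)$. Attaching the last rung, we obtain the sum of all ladders with two or more rungs:

$$
C_n(2\pi n+\Delta)=-4D^2\int\frac{d^2p}{2\pi}\,e^{-\pi nDp^2}\,w(0)\,w(\Delta)\;(\hat\kappa\varphi)\big(\Delta;\dot w(\Delta),w(\Delta)\big). \tag{14}
$$

Inside a cluster $P\sim1/d$ and $u\lesssim\theta_L/d$, while $w,\dot w\sim1/\delta$. Three simplifications can be made, each with a relative error $O(\theta_L^2)$:

- The term $u\partial_P$ is dropped, being smaller than $P\partial_u$ by $u^2/P^2$.
- The factor $\cos\Delta$, which appears in Eq. (7) at $\omega=0$, is replaced by unity.
- We set $\dot w=0$. This variable enters through $\dot w\Delta/w\lesssim\theta_L$ and $\dot wd\sim\epsilon$, and terms linear in $\dot w$ vanish on integration over $\mathbf p$.

The contribution of the ladders to the MR becomes

$$
b_n=-4D\int\frac{dw\,d\dot w}{(2\pi)^2}\,w^2\Lambda(w)\,e^{-\pi nD(w^2+\dot w^2)},\qquad \Lambda(w)=2\pi\int dx\,\kappa(x)\,\Phi(x,w). \tag{15}
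$$

Here $\Phi(x,u)=\int d\theta\int(dP/2\pi)\,e^{iPx}\varphi$ is the retarded solution of

$$
-i\partial_x\partial_u\Phi-2D\,u(w-u)\,[1-\kappa(x)]\,\Phi=\kappa(x)\,\delta_{\rm D}(u). \tag{16}
$$

We divide Eq. (16) by $1-\kappa$ and introduce

$$
h(x)=\int_0^x\kappa(x')\,dx',\qquad y(x)=x-h(x),\qquad \gamma(y)=\frac{\kappa}{1-\kappa}=\frac{dh}{dy}. \tag{17}
$$

For the relative motion of the two passages this is a random change of time, a standard device in the theory of diffusion processes. The map $x\mapsto y$ is strictly increasing. The singularity $\gamma\propto|y|^{-2/3}$ at the origin is integrable. It can be regularized by replacing $1-\kappa$ with $1-c\kappa$ and letting $c\to1$ from below.

The left-hand side of Eq. (16) now has coefficients independent of $y$. After Fourier transformation in $y$,

$$
[Q\partial_u-2D\,u(w-u)]\,\Phi_Q=\gamma_Q\,\delta_{\rm D}(u),
$$

with the retarded solution

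$$
\Phi_Q(u)=\frac{\gamma_Q}{|Q|}\,\Theta(u/Q)\,\exp\left[\frac DQ\Big(wu^2-\frac23u^3\Big)\right], \tag{18}
$$

where $\Theta$ is the step function. Division by $1-\kappa\geq0$ preserves the sign of an infinitesimal damping, and hence the retarded boundary condition. Since $\kappa\,dx=\gamma\,dy$ and $\gamma$ is even,

$$
\Lambda(w)=\int_{Q>0}\frac{dQ}Q\,\gamma_Q^2\,\exp\frac{D|w|^3}{3Q}. \tag{19}
$$

The ratio $|w/Q|$ is the length of the ladder in the new time. For $Q\lesssim|w|$ the ladder is no longer a short cluster and Eq. (16) does not apply, so the integral must be cut off there. Because $\int\gamma\,dy=0$, we have $\gamma_Q\sim Q^2d^3$ at small $Q$. The position of the cutoff therefore matters only at relative order $\epsilon^4$. Expanding the exponential, we get

$$
\Lambda(w)=\lambda+\frac\pi3\,\mu D|w|^3+O(d^2\epsilon^2), \tag{20}
$$

where

$$
\begin{aligned}
\lambda&=\int_0^\infty\frac{dQ}Q\,\gamma_Q^2=-\iint dx\,dx'\,\kappa(x)\kappa(x')\ln|y(x)-y(x')|,\\
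\mu&=\frac1\pi\int_0^\infty\frac{dQ}{Q^2}\,\gamma_Q^2=\int h^2\,dy=\int h^2\,dx .
\end{aligned}\tag{21}
$$

In the last step we used $dy=dx-dh$ and $h(\pm\infty)=0$. The integrals converge at large $Q$, where $\gamma_Q\propto Q^{-1/3}$.

### 3.2 Magnetoresistance for an arbitrary correlator

The first form of $\lambda$ in Eq. (21) shows that $\lambda>0$. The second form can be expanded in the number of rungs. With $S=[h(x)-h(x')]/(x-x')$, we have $\ln|y-y'|=\ln|x-x'|+\ln(1-S)$, and hence

$$
\lambda=\lambda_2+\sum_{k\ge3}\lambda_k,\qquad \lambda_k=\frac1{k-2}\iint dx\,dx'\,\kappa(x)\kappa(x')\,S^{k-2}. \tag{22}
$$

The first term agrees with Eq. (11). The representation

$$
S=\int_0^1dz\int\frac{dq}{2\pi}\,\kappa_q\,e^{iq[zx+(1-z)x']}
$$

turns every $\lambda_k$ into an integral of a product of the nonnegative functions $\kappa_q$. All orders therefore have the same sign.

As a check, we calculate the three-rung diagram directly from the rules of Sec. 2.2. For $w\to0$, the function $|u(\theta)|$ rises with slope $P_1$ to a value $u$ at the middle rung and then falls with slope $-P_2$. This gives

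$$
\begin{aligned}
\lambda_3&=\frac1\pi\iint_0^\infty\frac{dP_1dP_2}{P_1P_2}\,\kappa_{P_1}\kappa_{P_2}\kappa_{P_1+P_2}\int_0^\infty du\,2Du^2\,e^{-\frac23Du^3(1/P_1+1/P_2)}\\
&=\frac1\pi\iint_0^\infty dP_1dP_2\,\frac{\kappa_{P_1}\kappa_{P_2}\kappa_{P_1+P_2}}{P_1+P_2},
\end{aligned}\tag{23}
$$

in agreement with Eq. (22). The disorder strength $D$ has dropped out, which shows explicitly why the series cannot be truncated.

Substituting Eq. (20) into Eq. (15) and doing the Gaussian integrals, we find

$$
b_n=-\frac{2\lambda}{\pi^2n^2\delta^2}-\frac{16\,\mu}{3\pi^{5/2}n^{7/2}\delta^3}. \tag{24}
$$

We add Eq. (9) and sum over $n$. The largest omitted term is of order $\epsilon^2\theta_L^2$, so that

$$
\boxed{\;\frac{\Delta\rho_{xx}}{\rho_0}=-\frac{\lambda}{3\delta^2}+\left[\frac{4\zeta(3/2)}{\pi^{1/2}}\,\beta-\frac{16\,\zeta(7/2)}{3\pi^{5/2}}\,\mu\right]\frac1{\delta^3}+O(\epsilon^{10/3})\;} \tag{25}
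$$

This is our main result. Its three terms scale as $B^3$, $B^{9/2}$ and $B^5$. Only the part proportional to $\beta$ was known before. Power counting alone would also allow a term $\epsilon^2\theta_L\propto B^4$, but it is absent because Eq. (20) contains no $w^2$ term.

The leading MR is negative for every smooth correlator. Unlike Eq. (2), it does not rely on a nonzero $W(0)$. If correlations between the donors make $W(0)$ vanish, then $\beta=0$ and both explicit terms in Eq. (25) are negative.

The effect differs from the known classical mechanisms of negative MR. It needs no strong scatterers, in contrast to [8, 9]. It also exceeds the correction $\sim(d/R_c)^2$ due to the bending of trajectories within a correlation length [10] by the large factor $\omega_c\tau$.

### 3.3 Disorder produced by remote donors

For $W\propto e^{-2qd}$ we have $\kappa_q=4\pi d^3q^2e^{-2|q|d}$. In terms of $\xi=x/2d$,

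$$
h=2d\,H(\xi),\qquad y=2d\,Y(\xi),\qquad H=\frac{\xi}{(1+\xi^2)^2},\qquad Y=\xi-H. \tag{26}
$$

Elementary integrals give

$$
\mu=\frac{\pi d^3}2,\qquad \lambda_2=\frac{3\pi^2d^2}8,\qquad \lambda_3=\frac{3\pi^2d^2}{32},
$$

so that $\lambda>4.6\,d^2$.

The full sum reduces to a single integral. For ${\rm Im}\,z>0$, let $\eta_0,\eta_1,\eta_2$ be the three roots of $Y(\eta)=z$ in the upper half-plane. Then

$$
\int_{-\infty}^\infty d\eta\,H'(\eta)\ln[z-Y(\eta)]=-2\pi i\,(\eta_0+\eta_1+\eta_2-z-2i). \tag{27}
$$

Indeed, both sides vanish as $z\to\infty$. Their derivatives in $z$ agree because $H'/(Y-z)$ has the residue $d\eta_j/dz-1$ at $\eta_j$ and the residue $2$ at $\eta=i$.

For $z\to Y(\xi)$ one root tends to $\xi$. The other two and their complex conjugates are the roots of

$$
\eta^4+H\eta^3+(2+\xi H)\eta^2+(2+\xi^2)H\,(\eta+\xi)=0,\qquad H=H(\xi).
$$

With $J={\rm Im}(\eta_1+\eta_2)$ and $\xi=\tan\alpha$, Eqs. (21) and (27) give

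$$
\lambda=8\pi d^2\int_0^{\pi/2}d\alpha\,(\cos2\alpha+\cos4\alpha)\,(2-J). \tag{28}
$$

The quantity $r=|\eta_1+\eta_2|^2=J^2+H^2/4$ is the largest root of the resolvent cubic

$$
r\,(r-2-\xi H)^2=(2+\xi^2)\left[(4\xi H-H^2)\,r-\xi^2H^2\right]. \tag{29}
$$

The integral (28) can be evaluated by hand from the following values at $\alpha=j\pi/16$:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $2-J$ | 0.5858 | 0.4169 | 0.2568 | 0.1206 | 0.0259 | −0.0187 | −0.0223 | −0.0081 | 0 |

The trapezoidal sum is $0.2789$. The integrand has slope $-\sqrt3$ at $\alpha=0$ and zero slope at $\pi/2$, so the Euler–Maclaurin correction is $-0.0056$. Thus $\lambda\simeq6.87\,d^2$, almost twice the two-rung value, and

$$
\Delta\rho_{xx}/\rho_0\simeq-2.29\,\epsilon^2+73.5\,\epsilon^3 . \tag{30}
$$

This is Eq. (3). In the same variables, Eq. (2) reads $74.1\,\epsilon^3$.

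The two terms of Eq. (30) cancel at $\epsilon\simeq0.03$, that is, at $\omega_c\tau\simeq0.23\,(l/d)^{2/3}$. The minimum below this field is shallow, about $-3\times10^{-4}$. The new term is more visible where the MR is already positive. The ratio of Eq. (30) to Eq. (2) is $0.99-0.031/\epsilon$, which is about $0.5$ at $\epsilon=0.06$ and $0.7$ at $\epsilon=0.1$. For $l/d=290$, the value used in the simulations shown in [1], these points correspond to $\omega_c\tau\simeq16$ and $22$.

This reduction has the sign and the size of the discrepancy reported in [1]. We cannot conclude that it is the only cause, since the omitted terms need not be negligible at such values of $\epsilon$.

## 4 Tangential returns in ac magnetotransport

Classical oscillations of the *ac* conductivity were found in [11] for smooth disorder combined with rare strong scatterers. The above solution gives the leading oscillations for smooth disorder alone.

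On the scale of one revolution, the ladders are narrow peaks of $C(\theta)/D$ with areas $b_n$, located just after $\theta=2\pi n$. For fixed $\omega/\omega_c\ne1$, the cosine in Eq. (7) can be replaced by $\cos(2\pi n\omega/\omega_c)$ with an error $O(\theta_L)$. Let $\nu$ be the fractional part of $\omega/\omega_c$. Using $\sum_{n\ge1} n^{-2}\cos2\pi n\nu=\pi^2(\nu^2-\nu+1/6)$, we obtain for both circular polarizations

$$
\frac{\sigma_\pm(\omega)}{\sigma_\pm^{\rm D}(\omega)}=1-\frac{2\lambda}{\delta^2}\Big(\nu^2-\nu+\frac16\Big)+O(\epsilon^{8/3}). \tag{31}
$$

The line shape does not depend on the correlator. It consists of parabolic arcs that meet in downward cusps at the harmonics of the cyclotron resonance. By contrast, the single-rung diagram alone would give peaks at the harmonics, as does Landau quantization [12]. Exactly at $\omega=N\omega_c$, $N\ge2$, the cosine equals $1-O(\theta_L^2)$ within each peak, and the relative correction is given by the full expression (25).

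## 5 Open questions

A direct numerical test is possible through the force correlator. Equations (10) and (14) predict a negative tail of $C(\theta)$ after each cyclotron period, with area $Db_n$. This tail should be easier to resolve than the shallow minimum of $\rho_{xx}$.

The crossover to adiabatic localization at $\epsilon\sim1$ is contained in Eqs. (5) and (6) but lies beyond the present expansion. Corrections at finite $l/d$ also remain to be calculated. Finally, the ladder describes a local encounter, which suggests that it also changes the coefficient of the zero-field $|\omega|$ anomaly of [5]. To establish this, one would have to repeat the classification of Sec. 2.3 at $B=0$.
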